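\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\bf D}}
\newcommand{\cD}{\overline{\bf D}}
\newcommand{\T}{{\bf S}^1}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\stm}[1]{\medskip\noindent #1:}
\newcommand{\prf}[1]{\medskip\noindent{\it #1.}}

\begin{document}
\title{Validity and breakdown of superstatistics for Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We iterate two finite Blaschke products in long alternating blocks and ask when the long-term distribution of iterates approaches the superstatistical mixture of their equilibrium measures. Penrose and Beck proved this for a family of expanding quadratic products. We give a necessary and sufficient condition for arbitrary pairs of degree at least two. The approximation always holds if neither map has an attracting fixed point on the circle. Otherwise it is decided by the orbit of that point under the other map, and it can fail however slow the switching is. For an attracting map paired with an expanding one we find the corrected formula, with error bounds. For two expanding maps we determine the leading term of the remainder in the Penrose--Beck estimate.
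\end{abstract}

\maketitle

\section{Introduction}

Many systems are driven by a control parameter which stays fixed for a long time and then moves on. Superstatistics \cite{BC} describes such a system by a mixture of equilibrium distributions, each weighted by the fraction of time for which its parameter value is in force. The usual justification is time scale separation: if each value is kept for much longer than the relaxation time, transients should not matter.

Penrose and Beck \cite{PB} carried this concept over to maps and tested it on Blaschke products, whose invariant densities are Poisson kernels \cite{M}. They considered the maps
\begin{equation}\label{family}
A(z)=a_0\frac{z^2-a^2}{1-\bar a^2z^2},\qquad
B(z)=b_0\frac{z^2-b^2}{1-\bar b^2z^2},\qquad |a_0|=|b_0|=1,
\end{equation}
with $|a|,|b|<1/\sqrt3$, applied in alternating blocks of $m$ and $n$ steps. They showed that the Birkhoff density is the superstatistical mixture plus a correction of order $1/(m+n)$. Their remainder is controlled by $K^m+K^n$ for an explicit $K<1$. The proof needs a compact subdisk on which both maps contract, and they named a general theorem as a goal.

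There has since been much work on time-dependent maps. Ergodic theorems are known for slowly varying expanding maps \cite{DS,S} and for slowly varying intermittent maps \cite{LS}. Pommerenke's mixing theorem \cite{Po} for compositions of inner functions fixing the origin has been extended in \cite{FN,EFRS}. Uniformly expanding random Blaschke products are treated in \cite{GQ}. Closest to our setting, Gonz\'alez-Tokman and Oldfield \cite{GO} give conditions under which the physical measure of a random Blaschke product consists of Poisson kernels or of point masses, and they study the transition between the two. Their results concern a fixed driving process. To our knowledge the slow switching limit has not been determined for pairs in which one map has a sink on the circle.

In this paper we decide the validity of superstatistics for every pair of finite Blaschke products of degree at least two. Time scale separation turns out to be insufficient. A map with a sink concentrates the distribution to a width that is exponentially small in the block length. The next map needs a time proportional to that length to spread it out again, and meanwhile it follows one particular orbit. A similar balance of contraction and expansion underlies delayed loss of stability in slow-fast systems \cite{N} and intermittency in random maps \cite{HK25,GO}. Our main tool is an inequality which expresses this balance over one cycle. It uses the classical Julia quotient and replaces the contraction argument of \cite{PB}.

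Section \ref{s2} sets up the problem and describes three examples. Section \ref{s3} states the criterion and the error estimates. All proofs are in Section \ref{s4}.

\section{Superstatistical dynamics of Blaschke products}\label{s2}

By a Blaschke product we mean a map
$$f(z)=b_0\prod_{j=1}^d\frac{z-b_j}{1-\bar b_jz},\qquad |b_0|=1,\quad |b_1|,\ldots,|b_d|<1,\quad d\ge2 .$$
It preserves the unit disk $\D$ and the unit circle $\T$. Let $\lambda_0$ be normalized Lebesgue measure on $\T$. For $z\in\D$ let $\lambda_z$ have density $\rho_z(u)=(1-|z|^2)/|u-z|^2$ with respect to $\lambda_0$. For $z\in\T$ let $\lambda_z$ be the point mass $\delta_z$. In both cases $f$ pushes $\lambda_z$ forward to $\lambda_{f(z)}$ \cite{M}.

By the Denjoy--Wolff theorem \cite{Mi}, the iterates $f^k$ converge locally uniformly in $\D$ to a fixed point $\gamma\in\cD$. We put
$$\lambda_f=\lambda_\gamma,\qquad \chi_f=\int\log|f'|\,d\lambda_f .$$
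These are the equilibrium measure of $f$ and its Lyapunov exponent. There are three types of map:
\begin{itemize}
\item {\em elliptic}: $\gamma\in\D$, an iterate of $f$ expands $\T$, and $\chi_f>0$;
\item {\em parabolic}: $\gamma\in\T$, $f'(\gamma)=1$ and $\chi_f=0$;
\item {\em hyperbolic}: $\gamma\in\T$, $0<f'(\gamma)<1$ and $\chi_f<0$.
\end{itemize}
In the hyperbolic case the Julia set $J_f$ is the set of points of $\T$ that are not attracted to $\gamma$.

Let $A$ and $B$ be Blaschke products with Denjoy--Wolff points $\alpha$ and $\beta$. We apply $A$ for $m$ steps, then $B$ for $n$ steps, and repeat. Averaging over the phases of the cycle, as in \cite{PB}, gives
$$\mu^A_{m,n}=\frac1m\sum_{i=1}^m\lambda_{A^i\circ B^n\circ A^{m-i}},\qquad
\mu^B_{m,n}=\frac1n\sum_{j=1}^n\lambda_{B^j\circ A^m\circ B^{n-j}},\qquad
\mu_{m,n}=\frac{m\mu^A_{m,n}+n\mu^B_{m,n}}{m+n}.$$
The Birkhoff measure $\mu_{m,n}$ is the long-term distribution of almost every orbit on $\T$ (Proposition 1). Its two parts are the distributions seen during the $A$-blocks and during the $B$-blocks.

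Let $p,q>0$ with $p+q=1$. We say that {\em superstatistics holds at ratio $p:q$} if
$$\mu^A_{m,n}\to\lambda_A\quad\mbox{and}\quad\mu^B_{m,n}\to\lambda_B\quad\mbox{weakly, whenever } m,n\to\infty \mbox{ with } \frac{m}{m+n}\to p .$$
This implies $\mu_{m,n}\to p\lambda_A+q\lambda_B$. The converse also holds, outside one degenerate configuration (Proposition 7).

To measure errors we use, for real measures of total mass zero, the norm
$$\|\mu\|=\sup_{k\ge1}\frac1k\left|\int u^k\,d\mu(u)\right| .$$
It metrizes weak convergence of probability measures, and by Fourier expansion $|\int\varphi\,d\mu|\le{\rm const}\,\|\varphi\|_{C^2}\|\mu\|$. Since $\int u^kd\lambda_z=z^k$, we have
\begin{equation}\label{isom}
\|\lambda_z-\lambda_w\|=|z-w|\qquad(z,w\in\cD).
\end{equation}

In the following examples $B(z)=z^2$. Their properties are verified at the end of Section \ref{s4}.

\medskip
{\bf Example 1: At the threshold.} The map $A(z)=(3z^2+1)/(3+z^2)$ belongs to the family (\ref{family}) with $|a|=1/\sqrt3$, and it is parabolic. Superstatistics holds at every ratio. However, $\|\mu^A_{m,m}-\lambda_A\|$ is at least of order $m^{-1/2}$, instead of $1/m$.

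\medskip
{\bf Example 2: Beyond the threshold.} The map $A(z)=(5z^2+3)/(5+3z^2)$ belongs to the same family and is hyperbolic, with $\alpha=1$. For $n>m$ the Birkhoff measure has a density, and
$$\mu_{m,n}=\frac{2m\,\delta_1+(n-m)\lambda_0}{m+n}+O\left(\frac1{m+n}\right).$$
For $n=2m$ the limit is $\frac23\delta_1+\frac13\lambda_0$, whereas superstatistics predicts $\frac13\delta_1+\frac23\lambda_0$. There is such a failure for every $|a|>1/\sqrt3$.

\medskip
{\bf Example 3: A critical ratio.} There is a map $A$, conjugate by a rotation to $z\mapsto((3z+2)/(3+2z))^3$, for which superstatistics holds if and only if $p\log\frac53\le q\log2$.

\section{Statement of main results}\label{s3}

From now on $c$ and $C$ denote positive constants which depend only on $A$ and $B$ and may change from line to line. When $A$ is hyperbolic we write
$$\kappa=-\chi_A>0,\qquad J=J_A,\qquad S_k=\log|(B^k)'(\alpha)|,\qquad d_n=\dist(B^n(\alpha),J).$$
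Up to exchanging $A$ and $B$, the first theorem covers all pairs.

\stm{THEOREM A} Let $A$ and $B$ be Blaschke products.

(a) If neither is hyperbolic, then superstatistics holds at every ratio. For all $m,n\ge1$,
$$m\,\|\mu^A_{m,n}-\lambda_A\|^2+n\,\|\mu^B_{m,n}-\lambda_B\|^2\le C\log(m+n).$$

(b) If $A$ is hyperbolic and $B$ is of any type, then superstatistics holds at ratio $p:q$ if and only if both of the following conditions are satisfied:
\begin{itemize}
\item[(G)] the point $\alpha$ is generic for $B$, that is, $\frac1k\sum_{j=1}^k\delta_{B^j(\alpha)}\to\lambda_B$;
\item[(D)] either $p\chi_A+q\chi_B\ge0$, or $\frac1n\log d_n\to0$.
\end{itemize}

\medskip
By Example 1 the bound in (a) is optimal up to the logarithm. By Example 3, (D) does not follow from (G). If both maps are hyperbolic, then (G) says that $\alpha\notin J_B$. In that case $B^n(\alpha)\to\beta$ exponentially fast, so (D) says that $\beta\notin J_A$.

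The second theorem gives the corrected formula for a hyperbolic and an elliptic map. It makes no assumption on the orbit of $\alpha$. After a M\"obius conjugation of both maps we may assume $\beta=0$.

\stm{THEOREM B} Let $A$ be hyperbolic and $B(0)=0$. Put
$$T(m)=\min\{k\ge0:S_k\ge\kappa m\},\qquad t=\min\{n,T(m)\},$$
$$E_{m,n}=1+\min\left\{\max(0,\kappa m-S_n),\ \log\frac4{d_n}\right\}.$$
Then, for all $m,n\ge1$,
\begin{equation}\label{B1}
cE_{m,n}-C\ \le\ m\,\|\mu^A_{m,n}-\delta_\alpha\|\ \le\ CE_{m,n},
\end{equation}
\begin{equation}\label{B2}
\Big\|\,n\mu^B_{m,n}-\sum_{j=1}^t\delta_{B^j(\alpha)}-(n-t)\lambda_0\Big\|\ \le\ CE_{m,n}.
\end{equation}

\stm{COROLLARY B1} Suppose in addition that $\frac1k\sum_{j=1}^k\delta_{B^j(\alpha)}\to\nu$, and put $\chi_\nu=\int\log|B'|\,d\nu$. If $p\kappa\le q\chi_\nu$ or $\frac1n\log d_n\to0$, then at ratio $p:q$
$$\mu_{m,n}\to p\,\delta_\alpha+s\,\nu+(q-s)\lambda_0,\qquad s=\min\{q,\ p\kappa/\chi_\nu\}.$$

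\stm{COROLLARY B2} Let $A$ be hyperbolic and $B(0)=0$. For $\omega\in\T$ consider the pair $(A_\omega,B)$, where $A_\omega(z)=\omega A(\bar\omega z)$.

(i) For a residual set of $\omega$, superstatistics fails at every ratio.

(ii) For almost every $\omega$ it holds at every ratio.

(iii) Let $\varphi\in C^2(\T)$ be real, with asymptotic variance $v^2=\lim\frac1k{\rm Var}_{\lambda_0}(\sum_{j=1}^k\varphi\circ B^j)>0$. Put $m=\lceil pn/q\rceil$ and $N=m+n$. Then for almost every $\omega$
$$\limsup_{n\to\infty}\sqrt{\frac{N}{2\log\log N}}\int\varphi\,d\big(\mu_{m,n}-p\delta_{\omega\alpha}-q\lambda_0\big)=v\sqrt{\min\{q,\ p\kappa/\chi_B\}} .$$

\medskip
The last theorem concerns two elliptic maps, the case to which \cite{PB} belongs. Let $\theta_A=A'(\alpha)$ and $\theta_B=B'(\beta)$. If $\theta_A\ne0$, let $h_A(z)=\lim\theta_A^{-k}(A^k(z)-\alpha)$ be the Koenigs function, and define $h_B$ likewise. As in \cite{PB}, let $\rho_f$ be the density of $\lambda_f$ and put $\varepsilon_A(\beta)=\sum_{i\ge1}(\rho_{A^i(\beta)}-\rho_\alpha)$. The remainder estimated there is
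$$R_{m,n}=\sum_{i=1}^m\rho_{A^i\circ B^n\circ A^{m-i}}-m\rho_\alpha-\varepsilon_A(\beta).$$

\stm{THEOREM C} Let $A$ and $B$ be elliptic with $\theta_A\theta_B\neq0$. For large $m,n$ the Birkhoff measure has a density and, uniformly in $u\in\T$,
$$R_{m,n}(u)=\re\left\{\theta_B^n\,h_B(\alpha)\,G(u)-\frac{\theta_A^{m+1}}{1-\theta_A}\,h_A(\beta)\,H(u)\right\}+O\big(|\theta_A|^{2m}+|\theta_B|^{2n}\big),$$
where
$$G(u)=\sum_{i\ge1}\frac{2u\,(A^i)'(\beta)}{(u-A^i(\beta))^2},\qquad H(u)=\frac{2u}{(u-\alpha)^2}.$$
If $h_A(\beta)h_B(\alpha)A'(\beta)\ne0$, then $\sup|R_{m,n}|$ is of exact order $|\theta_A|^m+|\theta_B|^n$. If a multiplier vanishes, this upper bound holds with that multiplier replaced by any positive number.

\medskip
The estimate for the $B$-block follows by symmetry. In the setting of \cite{PB} one has $|\theta_A|=2|\alpha|/(1+|\alpha|^2)\le K$, and likewise for $\theta_B$. So Theorem C replaces their rate by the true one, although our constants are not explicit.

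Physically, $T(m)$ is the time that $B$ needs to undo the contraction $e^{-\kappa m}$ produced by $A$. It grows linearly with $m$, so lengthening both blocks never makes it negligible. Condition (G) says that the single orbit followed during this time has the statistics of equilibrium. If $p\chi_A+q\chi_B<0$, the contraction is never undone, and the next $A$-block starts close to $B^n(\alpha)$. Condition (D) keeps this point far enough from the repeller $J$ for the block to reach $\alpha$ in negligible time.

\section{Detailed calculations for Blaschke products}\label{s4}

We write $f^kz$ for $f^k(z)$, and we fix a common Lipschitz constant $L\ge2$ for $A$ and $B$ on $\cD$. Besides (\ref{isom}) we use the following estimate. For $\zeta\in\T$ and $z_1,\ldots,z_k\in\cD$,
\begin{equation}\label{two}
\frac12\sum_i|z_i-\zeta|^2\ \le\ \Big\|\sum_i(\lambda_{z_i}-\delta_\zeta)\Big\|\ \le\ \sum_i|z_i-\zeta| .
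\end{equation}
The lower bound comes from the first Fourier coefficient, since $\re(1-\bar\zeta z)\ge\frac12|z-\zeta|^2$ on $\cD$.

\head{The Birkhoff measure}

Suppose that the Denjoy--Wolff point $\gamma$ of $f$ lies on $\T$. In the coordinate $w$ of the upper half-plane given by $z=\gamma(w-\ii)/(w+\ii)$, the map $f$ takes the standard form
\begin{equation}\label{F}
F(w)=e^{-\chi_f}w+\xi_0+\sum_{j=1}^{d-1}\frac{c_j}{\xi_j-w},\qquad \xi_j\in{\bf R},\quad c_j>0 .
\end{equation}
Here $|z-\gamma|=2/|w+\ii|$. For real $\xi$ the $d$ solutions of $F(w)=\xi$ are real and increase with $\xi$, and their sum is $e^{\chi_f}\xi+{\rm const}$. This gives Boole's identity for Lebesgue measure on ${\bf R}$:
\begin{equation}\label{boole}
{\rm Leb}(F^{-1}X)=e^{\chi_f}\,{\rm Leb}(X).
\end{equation}

Throughout, $x$ denotes the Denjoy--Wolff point of $B^n\circ A^m$, and $y=A^mx$. Thus $x=B^ny$.

\stm{PROPOSITION 1} The point $y$ is the Denjoy--Wolff point of $A^m\circ B^n$, and
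$$\mu^A_{m,n}=\frac1m\sum_{i=1}^m\lambda_{A^ix},\qquad \mu^B_{m,n}=\frac1n\sum_{j=1}^n\lambda_{B^jy}.$$
Almost every orbit of the switched system on $\T$ has these distributions during the $A$-blocks and the $B$-blocks respectively.

\prf{Proof} Since $(g\circ h)^k(g(0))=g((h\circ g)^k(0))$, the map $g$ sends the Denjoy--Wolff point of $h\circ g$ to that of $g\circ h$. This proves the first two assertions.

For the last one it suffices to know that almost every orbit of a Blaschke product $f$ is equidistributed for $\lambda_f$. This is known \cite{M,DM}, and we recall the reason. In the elliptic case $\lambda_f$ is ergodic and equivalent to $\lambda_0$. In the other cases, (\ref{boole}) shows that composition with $F$ contracts both $L^1({\bf R})$ and $L^\infty({\bf R})$. By the Dunford--Schwartz ergodic theorem, the frequency of visits to a bounded interval exists almost everywhere. Its $\lambda_0$-mean is zero, because $\lambda_{f^k(0)}\to\delta_\gamma$. $\Box$

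\head{An inequality for the cycle}

Consider the Julia quotient and its logarithm,
$$Q_f(z)=\frac{1-|f(z)|^2}{1-|z|^2},\qquad \ell_f=\log Q_f .$$
For a single factor with zero $b$ we have $Q_f(z)=(1-|b|^2)/|1-\bar bz|^2$, and for a product we have $Q_{fg}=Q_f+|f|^2Q_g$. Hence $\ell_f$ extends smoothly to $\cD$. On $\T$ it equals $\log|f'|$. It obeys the chain rule $\ell_{f\circ g}=\ell_f\circ g+\ell_g$.

In the coordinate of (\ref{F}), whenever $w$ and $F(w)$ are finite,
\begin{equation}\label{Q}
Q_f(z)=g(w)\frac{|w+\ii|^2}{|F(w)+\ii|^2},\qquad g(w)=e^{-\chi_f}+\sum_{j=1}^{d-1}\frac{c_j}{|\xi_j-w|^2}.
\end{equation}
This follows from $1-|z|^2=4\,{\rm Im}\,w/|w+\ii|^2$ and ${\rm Im}\,F(w)=g(w)\,{\rm Im}\,w$.

\stm{LEMMA 2} For all $m,n\ge1$ we have $\ell_{A^m}(x)+\ell_{B^n}(y)\le0$.

\prf{Proof} The left side is $\ell_{B^n\circ A^m}(x)$. If $x\in\D$ it vanishes, because $x$ is fixed. If $x\in\T$ it is the logarithm of the derivative at a boundary Denjoy--Wolff point, and this derivative is at most $1$. $\Box$

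\stm{LEMMA 3} If $f(0)=0$, then $\ell_f(z)\ge c|z|^2$ on $\cD$. If $f$ is elliptic or parabolic with Denjoy--Wolff point $\gamma$, then
$$\ell_{f^k}(z)\ge c\sum_{i=0}^{k-1}|f^iz-\gamma|^2-2\log k-C\qquad(z\in\cD,\ k\ge1).$$
The constants depend only on $f$.

\prf{Proof} If $f(z)=zf_1(z)$, then $Q_f=1+|z|^2Q_{f_1}$, which gives the first claim. A M\"obius conjugation changes $\ell_{f^k}$ by an amount bounded independently of $k$, and changes distances by a bounded factor. The elliptic case follows.

Let $f$ be parabolic. By continuity we may take $z\in\D$. Put $w_i=F^i(w)$ and $r_i=|w_i+\ii|\ge1$. Let $g_*=g(w_{i_*})\ge1$ be the largest of $g(w_0),\ldots,g(w_{k-1})$. By (\ref{F}) and the Cauchy--Schwarz inequality, $|F(w)-w|\le C\sqrt{g(w)}$. Therefore
$$r_k\le r_0+Ck\sqrt{g_*}\le r_0(1+Ck)\sqrt{g_*}.$$
Now (\ref{Q}) telescopes to
$$\ell_{f^k}(z)=\sum_{i<k}\log g(w_i)-2\log\frac{r_k}{r_0}\ \ge\sum_{i<k,\ i\ne i_*}\log g(w_i)-2\log(1+Ck).$$
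Since $|\xi_1-w_i|\le Cr_i$, we have $\log g(w_i)\ge\log(1+c/r_i^2)\ge c|f^iz-\gamma|^2$. The omitted index is absorbed in $C$. $\Box$

\prf{Proof of Theorem A(a)} Lemmas 2 and 3 give
$$\sum_{i=1}^m|A^ix-\alpha|^2+\sum_{j=1}^n|B^jy-\beta|^2\le C\log(m+n).$$
Apply Proposition 1, (\ref{isom}) and the Cauchy--Schwarz inequality. $\Box$

\medskip
The same argument handles irregular switching. Take $f_1,\ldots,f_N$ from a fixed finite set of elliptic or parabolic maps, forming $M$ constant blocks. Put $z_0=0$ and $z_k=f_k(z_{k-1})$, so that $\lambda_{z_k}$ is the law at time $k$ of a uniformly distributed initial point. Then $\ell_{f_N\circ\cdots\circ f_1}(0)=\log(1-|z_N|^2)\le0$. Lemma 3 and the concavity of the logarithm give
$$\Big\|\frac1N\sum_{k=1}^N(\lambda_{z_{k-1}}-\lambda_{f_k})\Big\|^2\le C\,\frac MN\log\frac{eN}M ,$$
where $C$ depends only on the set of maps.

\head{Dynamics of a hyperbolic Blaschke product}

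Let $A$ be hyperbolic, with half-plane form $F$. Choose $R$ so large that $|F(w)-e^\kappa w|\le(e^\kappa-1)R/2$ for $|w|\ge R$. For such $w$,
\begin{equation}\label{esc}
|F(w)|-R/2\ge e^\kappa(|w|-R/2).
\end{equation}
So the neighbourhood $U$ of $\alpha$ in $\cD$ given by $|w|>R$ is forward invariant, and its closure is attracted to $\alpha$.

Let $\tau(z)$ be the first $i\ge0$ with $A^iz\in U$. Then $J=\{\tau=\infty\}$ is a compact, completely invariant subset of $\T$ at positive distance from $U$. It is not empty, since $F$ has a real fixed point to the right of its last pole.

\stm{LEMMA 4} Let $z\in\cD$, $k\ge0$ and $\sigma=\min\{\tau(z),k\}$. Then:

(i) $|A^kz-\alpha|\le Ce^{-\kappa(k-\sigma)}$;

(ii) if $z\notin J$, then $\dist(z,J)\ge cL^{-\tau(z)}$ and $\tau(z)\le C\log(4/\dist(z,J))$;

(iii) $\ell_{A^k}(z)\ge2\kappa\sigma-\kappa k-C$.

\noindent Moreover:

(iv) there is $\eta>0$ such that $\lambda_0\{u:\dist(u,J)\le\delta\}\le C\delta^\eta$ for all $\delta>0$.

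\prf{Proof} (i) This follows by iterating (\ref{esc}).

(ii) The first inequality holds because $A^{\tau(z)}$ is $L^{\tau(z)}$-Lipschitz, preserves $J$ and sends $z$ into $U$.

For the second we work in the coordinate $w$, where $J$ is a compact subset of ${\bf R}$ on which $F'\ge e^\kappa$. By compactness, the inverse branch $\Psi$ of $F$ with $\Psi(F(\xi))=\xi\in J$ is defined on a disk of fixed radius about $F(\xi)$, and satisfies $|\Psi'|\le e^{-\kappa/2}$ there. Let $w$ be sufficiently close to $\xi\in J$, and let $\xi'\in J$ be a point nearest to $F(w)$. Both $F(w)$ and $\xi'$ lie in this disk, with $\Psi(F(w))=w$ and $\Psi(\xi')\in J$. Hence
$$\dist(F(w),J)\ge e^{\kappa/2}\dist(w,J).$$
So the orbit of $z$ leaves a fixed open neighbourhood of $J$ within $C\log(4/\dist(z,J))$ steps. Outside that neighbourhood $\tau$ is bounded, by compactness.

(iii) If $\sigma\ge1$, the points $w,F(w),\ldots,F^{\sigma-1}(w)$ have modulus at most $R$. Since $g\ge e^\kappa$, formula (\ref{Q}) gives
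$$\ell_{A^{\sigma-1}}(z)\ge\kappa(\sigma-1)-2\log(R+1).$$
The next step contributes at least $\min\ell_A$. For $\sigma\le i<k$, part (i) and $\ell_A(\alpha)=-\kappa$ give $\ell_A(A^iz)\ge-\kappa-Ce^{-\kappa(i-\sigma)}$. The total is at least $\kappa\sigma-\kappa(k-\sigma)-C$.

(iv) By (ii), the points in question have $\tau\ge c\log(1/\delta)-C$. The part of $\T$ where $\tau>k$ corresponds to $F^{-k}[-R,R]$. By (\ref{boole}) this set has Lebesgue measure $2Re^{-\kappa k}$. $\Box$

\medskip
From here on we put $\sigma=\min\{\tau(x),m\}$. Part (i) and (\ref{two}) give
\begin{equation}\label{sig}
|y-\alpha|\le Ce^{-\kappa(m-\sigma)},\qquad c(\sigma-1)\le m\,\|\mu^A_{m,n}-\delta_\alpha\|\le2\sigma+C .
\end{equation}

\head{Following the orbit of the attracting point}

The next lemma is a standard distortion estimate.

\stm{LEMMA 5} Let $z\in\cD$ and $\delta_j=|B^jz-B^j\alpha|$.

(i) There is $\eta_0>0$ such that $\delta_0\sum_{j<k}e^{S_j}\le\eta_0$ implies $\delta_j\le2e^{S_j}\delta_0$ for all $j\le k$.

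(ii) Suppose $B(0)=0$. For every $M$ there is $C_M$ such that $\delta_0e^{S_k}\le M$ implies $\delta_j\le C_Me^{S_j}\delta_0$ for all $j\le k$.

\prf{Proof} (i) Since $B'$ does not vanish on $\T$, Taylor's formula gives $\delta_{j+1}\le e^{S_{j+1}-S_j}\delta_j(1+C\delta_j)$. Thus $\delta_j\le e^{S_j}\delta_0\exp(C\sum_{i<j}\delta_i)$. The claim follows by induction if $e^{2C\eta_0}\le2$.

(ii) By Lemma 3,
\begin{equation}\label{incr}
c\le S_{j+1}-S_j\le C .
\end{equation}
Hence $\delta_0\sum_{j<k-l}e^{S_j}\le CMe^{-cl}$, which is at most $\eta_0$ for some $l$ depending on $M$ but not on $k$. Use (i) up to time $\max(k-l,0)$, and the Lipschitz bound for the remaining steps. This gives $C_M=2L^l$. $\Box$

\medskip
Write $\Lambda_n=\log(4/d_n)\in[\log2,\infty]$.

\stm{LEMMA 6} There is a constant $C_1$ with the following property. Suppose that $k=\lceil C_1\Lambda_n\rceil\le m$, and let
$$V=\{z\in\cD:|z-\alpha|\le C_1e^{-\kappa(m-k)}\}.$$
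If $|B^nz-B^n\alpha|\le d_n/2$ for all $z\in V$, then $y\in V$ and $\sigma\le k$.

\prf{Proof} The set $B^n(V)$ has distance at least $d_n/2$ from $J$. If $C_1$ is large, Lemma 4(ii) gives $\tau\le k$ on this set, and Lemma 4(i) gives $A^m(B^n(V))\subset V$. As $V$ is compact and meets $\D$, it contains the Denjoy--Wolff point $y$ of $A^m\circ B^n$. Finally $x=B^ny\in B^n(V)$, so $\tau(x)\le k$. $\Box$

\head{Superstatistics with a sink}

\prf{Proof of Theorem B} Put $\Delta=\max(0,\kappa m-S_n)$, so that $E_{m,n}=1+\min\{\Delta,\Lambda_n\}$. Put also $t'=\min\{n,T(m-\sigma)\}$.

{\em Step 1: the balance over one cycle.} By (\ref{incr}) we have $S_{t'}\le\kappa(m-\sigma)+C$. So (\ref{sig}) gives $|y-\alpha|e^{S_{t'}}\le C$, and Lemma 5(ii) yields
\begin{equation}\label{shadow}
|B^jy-B^j\alpha|\le Ce^{S_j-\kappa(m-\sigma)}\quad(j\le t'),\qquad\sum_{j=0}^{t'}|B^jy-B^j\alpha|\le C .
\end{equation}
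Since $\ell_B$ is Lipschitz, $\ell_{B^{t'}}(y)\ge S_{t'}-C$. We use Lemma 3 for the rest of the $B$-block and Lemma 4(iii) for the $A$-block. Lemma 2 then becomes
$$2\kappa\sigma-\kappa m+S_{t'}+c\sum_{t'\le j<n}|B^jy|^2\le C .$$
If $T(m-\sigma)\le n$, then $S_{t'}\ge\kappa(m-\sigma)$, so both $\sigma$ and the sum are bounded. Otherwise $t'=n$, the sum is empty, and $2\kappa\sigma\le\Delta+C$. In both cases
\begin{equation}\label{bal}
\sigma\le C(1+\Delta),\qquad\sum_{t'\le j<n}|B^jy|^2\le C .
\end{equation}

{\em Step 2: $\sigma\le CE_{m,n}$.} Let $C_2$ be a large constant. If $\Delta<C_2\Lambda_n$, the claim follows from (\ref{bal}).

Suppose $\Delta\ge C_2\Lambda_n$, and let $k$ and $V$ be as in Lemma 6. Then $k\le C\Lambda_n$ and $\kappa m\ge\Delta$, so $k\le m$ if $C_2$ is large. For $z\in V$,
$$|z-\alpha|e^{S_n}\le C_1e^{\kappa k-\Delta}\le C_1e^{-(C_2-\kappa C)\Lambda_n}.$$
For large $C_2$ this is at most $1$, and Lemma 5(ii) gives $|B^nz-B^n\alpha|\le e^{-\Lambda_n}=d_n/4$. By Lemma 6, $\sigma\le k\le C\Lambda_n$. Together with (\ref{bal}) this proves the claim.

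{\em Step 3: $E_{m,n}\le C(1+\sigma)$.} This is clear if $\Delta\le\kappa\sigma$. Otherwise $0<S_n<\kappa(m-\sigma)$, so $t'=n$ and $\sigma=\tau(x)$. Lemma 4(ii) and (\ref{shadow}) with $j=n$ give
$$cL^{-\sigma}\le\dist(x,J)\le d_n+Ce^{\kappa\sigma-\Delta}.$$
One of the two terms on the right is at least half of the left side. Hence $\Lambda_n\le C(1+\sigma)$ or $\Delta\le C(1+\sigma)$.

Steps 2 and 3, combined with (\ref{sig}), prove (\ref{B1}).

{\em Step 4: the $B$-block.} By (\ref{bal}), only boundedly many $j\in[t',n]$ have $|B^jy|>1/2$. Once $|B^jy|\le1/2$, the Schwarz lemma gives geometric decay. So $\sum_{t'<j\le n}|B^jy|\le C$. Together with (\ref{shadow}) and (\ref{isom}) this yields
$$\Big\|\,n\mu^B_{m,n}-\sum_{j=1}^{t'}\delta_{B^j\alpha}-(n-t')\lambda_0\Big\|\le C .$$
Replacing $t'$ by $t$ changes the left side by at most $t-t'$. By (\ref{incr}) and Step 2, $0\le t-t'\le C\sigma+1\le CE_{m,n}$. This proves (\ref{B2}). $\Box$

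\prf{Proof of Theorem A(b)} All limits are taken with $m/(m+n)\to p$. For necessity we use the sequence $m=\lceil pn/q\rceil$, in which $n$ takes every value.

{\em Case 1: $B$ is elliptic.} The statement is invariant under M\"obius conjugation, so let $\beta=0$. If (G) holds, then $S_n=\chi_Bn+o(n)$, and therefore
$$\frac{\Delta}{m+n}\to\max(0,\,p\kappa-q\chi_B).$$
So, given (G), condition (D) is equivalent to $E_{m,n}=o(n)$.

If (G) and (D) hold, then (\ref{B1}) and (\ref{B2}) give $\mu^A_{m,n}\to\delta_\alpha$ and $\mu^B_{m,n}\to\lambda_0$.

Conversely, suppose that superstatistics holds. The lower bound in (\ref{B1}) gives $E_{m,n}=o(n)$. Then (\ref{B2}) gives
$$\Big\|\sum_{j=1}^t\delta_{B^j\alpha}-t\lambda_0\Big\|=o(n).$$
By (\ref{incr}), $t$ is nondecreasing in $n$, has bounded increments and is comparable to $n$. This proves (G), and (D) follows.

{\em Case 2: $B$ is parabolic or hyperbolic.} Now $\lambda_B=\delta_\beta$ and $\chi_B\le0$, so (D) means $\Lambda_n=o(n)$. If (G) holds, then $\max_{j\le n}S_j=o(n)$. Lemma 5(i) then shows that
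\begin{equation}\label{soft}
|z-\alpha|\le e^{-\kappa m+o(m)}\quad\mbox{implies}\quad\max_{j\le n}|B^jz-B^j\alpha|\le e^{-\kappa m+o(m)} .
\end{equation}

Assume (G) and (D). In Lemma 6 we have $k=o(m)$ and $d_n=e^{-o(m)}$, so (\ref{soft}) verifies its hypothesis for large $m$. Thus $\sigma=o(m)$, and $\mu^A_{m,n}\to\delta_\alpha$ by (\ref{sig}). Also $y\in V$, so (\ref{soft}) and (G) give $\mu^B_{m,n}\to\delta_\beta$.

Conversely, suppose that superstatistics holds. By (\ref{sig}), $\sigma=o(m)$ and $|y-\alpha|\le e^{-\kappa m+o(m)}$. Fix $\epsilon\in(0,1)$ with $\epsilon q\log L<p\kappa$. Then $|B^jy-B^j\alpha|\le L^j|y-\alpha|\to0$ uniformly for $j\le\epsilon n$. By (\ref{two}), $\sum_{j\le n}|B^jy-\beta|^2=o(n)$. Hence $\sum_{j\le\epsilon n}|B^j\alpha-\beta|^2=o(n)$, which is (G).

We may now apply (\ref{soft}) to $y$ and obtain $|x-B^n\alpha|\le e^{-\kappa m+o(m)}$. On the other hand $\tau(x)=\sigma$ for large $m$, so Lemma 4(ii) gives $\dist(x,J)\ge e^{-o(m)}$. Therefore $d_n\ge e^{-o(n)}$, which is (D). $\Box$

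\medskip
Errors in the two blocks can cancel in the Birkhoff measure only in a special configuration.

\stm{PROPOSITION 7} Suppose that $\alpha$ and $\beta$ are not two distinct points of $\T$ each fixed by both maps. If $\mu_{m,n}\to p\lambda_A+q\lambda_B$ at ratio $p:q$, then superstatistics holds at that ratio.

\prf{Proof} By Theorem A(a) and symmetry we may assume that $A$ is hyperbolic. Let $(\nu_A,\nu_B)$ be a limit point of $(\mu^A_{m,n},\mu^B_{m,n})$. By Proposition 1 these measures are invariant under $A$ and $B$ respectively. They satisfy $p\nu_A+q\nu_B=p\delta_\alpha+q\lambda_B$, so it is enough to show $\nu_A=\delta_\alpha$.

If this fails, then $\nu_A(J)>0$, because all orbits outside $J$ converge to $\alpha$. By Lemma 4(iv), $\lambda_0(J)=0$. So $\lambda_B=\delta_\beta$ with $\beta\in J$. Both measures are then carried by $\{\alpha,\beta\}$, with $\nu_A\{\beta\}>0$ and $\nu_B\{\alpha\}>0$. Invariance forces $A(\beta)=\beta$ and $B(\alpha)=\alpha$, which was excluded. $\Box$

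\prf{Proof of Corollary B1} We have $S_k=\chi_\nu k+o(k)$, with $\chi_\nu>0$ by (\ref{incr}). So $t/(m+n)\to s$, and either hypothesis gives $E_{m,n}=o(m+n)$. Apply Theorem B. $\Box$

\prf{Proof of Corollary B2} The map $A_\omega$ has Denjoy--Wolff point $\omega\alpha$ and Julia set $\omega J$.

(i) Since $B$ expands $\T$, it has a fixed point $\zeta\in\T$ whose iterated preimages are dense. For each $k_0$, the set of $u\in\T$ such that $\frac1k\sum_{j=1}^k\re(\bar\zeta B^ju)>\frac12$ for some $k\ge k_0$ is therefore open and dense. If $\omega\alpha$ lies in all these sets, (G) fails.

(ii) Condition (G) holds for almost every $\omega$ by the ergodic theorem. For (D), note that $d_n=\dist(G_n(\omega),J)$, where $G_n(\omega)=B^n(\omega\alpha)/\omega$. This function is a Blaschke product in $\omega$, possibly of degree one, and $|G_n(0)|=|B'(0)|^n\le|B'(0)|<1$. It pushes $\lambda_0$ forward to $\lambda_{G_n(0)}\le C\lambda_0$. Lemma 4(iv) now gives
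$$\lambda_0\{\omega:d_n\le n^{-2/\eta}\}\le Cn^{-2}.$$
By the Borel--Cantelli lemma, $\Lambda_n=O(\log n)$ for almost every $\omega$.

(iii) Subtracting a constant, we may assume $\int\varphi\,d\lambda_0=0$. For almost every $\omega$ we have $E_{m,n}=O(\log n)$, so Theorem B gives
$$N\int\varphi\,d\big(\mu_{m,n}-p\delta_{\omega\alpha}-q\lambda_0\big)=\sum_{j=1}^t\varphi(B^j(\omega\alpha))+O(\log n).$$
The law of the iterated logarithm holds for observables of bounded variation under mixing, piecewise smooth expanding maps \cite{HK82}. In our case it states that
$$\limsup_{k\to\infty}\,(2k\log\log k)^{-1/2}\sum_{j=1}^k\varphi(B^ju)=v\qquad\mbox{for almost every }u .$$
Since $t$ tends to infinity with bounded increments, the upper limit along $k=t$ is the same. Finally $t/N\to\min\{q,p\kappa/\chi_B\}$, by (G). $\Box$

\head{The remainder for two elliptic maps}

\prf{Proof of Theorem C} Choose closed disks $D_\alpha,D_\beta\subset\D$ centred at $\alpha$ and $\beta$. For large $m,n$ we have $A^m(D_\beta)\subset D_\alpha$ and $B^n(D_\alpha)\subset D_\beta$. Hence $x\in D_\beta$ and $y\in D_\alpha$.

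By Koenigs' theorem \cite{Mi}, $A^kz-\alpha=\theta_A^kh_A(z)+O(|\theta_A|^{2k})$ locally uniformly in $\D$, and likewise for $B$. Put $\epsilon=|\theta_A|^{2m}+|\theta_B|^{2n}$. Then $y-\alpha=O(|\theta_A|^m)$ and
$$x-\beta=\theta_B^nh_B(y)+O(\epsilon)=\theta_B^nh_B(\alpha)+O(\epsilon).$$

Write $\rho_z(u)=\re P_u(z)$ with $P_u(z)=(u+z)/(u-z)$. The series $\Phi_u(z)=\sum_{i\ge1}(P_u(A^iz)-P_u(\alpha))$ is holomorphic in $z\in\D$ and locally bounded, uniformly in $u\in\T$. We have $\Phi_u'(\beta)=G(u)$ and $P_u'(\alpha)=H(u)$. By Proposition 1,
$$R_{m,n}(u)=\re\Big\{\Phi_u(x)-\Phi_u(\beta)-\sum_{i>m}\big(P_u(A^ix)-P_u(\alpha)\big)\Big\}.$$
The first difference equals $G(u)(x-\beta)+O(\epsilon)$. The tail equals $H(u)h_A(x)\theta_A^{m+1}/(1-\theta_A)+O(\epsilon)$, and replacing $h_A(x)$ by $h_A(\beta)$ costs $O(\epsilon)$. This proves the expansion.

If a multiplier vanishes, the iterates of that map converge faster than any geometric sequence. The same formula for $R_{m,n}$ then gives the stated upper bound.

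For the lower bound it suffices to show that the real-linear map $(\zeta_1,\zeta_2)\mapsto\re(\zeta_1G+\zeta_2H)$ from ${\bf C}^2$ to $C(\T)$ is injective. The function $\zeta_1G+\zeta_2H$ is holomorphic outside the countable compact set $\{A^i\beta:i\ge1\}\cup\{\alpha\}\subset\D$, and it vanishes at infinity. If its real part vanishes on $\T$, it therefore vanishes identically.

Since $h_A(A^i\beta)=\theta_A^ih_A(\beta)\ne0$, the points $A^i\beta$ are distinct and different from $\alpha$. As $A'(\beta)\neq0$, the function $G$ has a pole at $A(\beta)$, where $H$ is regular. So $\zeta_1=0$, and then $\zeta_2=0$. $\Box$

\head{The three examples}

In the family (\ref{family}), the minimum of $|A'|$ on $\T$ is $2(1-|a|^2)/(1+|a|^2)$. So neither map is hyperbolic when $|a|,|b|\le1/\sqrt3$, and Theorem A(a) applies.

{\em Example 1.} Here $A$ is increasing on $[0,1]$ and $A(z)-z=(1-z)^3/(3+z^2)$. Hence $1-A^i(\frac12)\ge c/\sqrt i$. For large $m$ it follows that $B^m\circ A^m$ maps $[0,\frac12]$ into itself, so $x\in[0,\frac12]$. The first Fourier coefficient gives
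$$m\,\|\mu^A_{m,m}-\delta_1\|\ge\sum_{i=1}^m(1-A^ix)\ge c\sqrt m .$$

{\em Example 2.} More generally, let $A(z)=(z^2+|a|^2)/(1+|a|^2z^2)$ with $1/\sqrt3<|a|<1$. Then $\alpha=1$ and $e^{-\kappa}=2(1-|a|^2)/(1+|a|^2)<1$. Since $B(1)=1$, we have $S_k=k\log2$, and $d_n$ is a positive constant. So $E_{m,n}$ is bounded, and Theorem B gives
$$\big\|(m+n)\mu_{m,n}-(m+t)\delta_1-(n-t)\lambda_0\big\|\le C,\qquad t=\min\{n,\lceil\kappa m/\log2\rceil\}.$$
Superstatistics thus fails at every ratio. In particular, the bound $1/\sqrt3$ in \cite{PB} cannot be raised.

For $|a|^2=3/5$ we have $\kappa=\log2$ and $t=\min\{m,n\}$. If $n>m$, then $B^n\circ A^m$ preserves $[0,1)$ and has derivative $2^{n-m}>1$ at $1$. So $x\in[0,1)$, and $\mu_{m,n}$ has a density.

{\em Example 3.} The map $A(z)=((3z+2)/(3+2z))^3$ has $\alpha=1$ and $\kappa=\log\frac53$. It also fixes $-1$, so $-1\in J$. We use $A_\omega$ with $\omega=e^{2\pi\ii\vartheta}$, for which $d_n\le|\omega^{2^n}+\omega|$.

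Fix a normal binary sequence. Define words by $W_1=0$ and $W_{k+1}=W_kW_k'V_k$. Here $W_k'$ is $W_k$ with its first digit changed, and $V_k$ is the prefix of length $|W_k|^2$ of the normal sequence. Let $\vartheta$ have the limiting word as its binary expansion.

We check that $\vartheta$ is normal. Fix a finite pattern. Let $D_k$ be the largest deviation of its number of occurrences from the expected number, over all prefixes of $W_k$. A prefix of $W_{k+1}$ of length $N\ge|W_k|$ has deviation at most $2D_k+o(N)$. Since $D_k\le|W_k|=o(|W_{k+1}|)$, we get $D_{k+1}=o(|W_{k+1}|)$. So the deviation is $o(N)$ for all prefixes, and (G) holds.

For $n=|W_k|$, the fractional parts of $2^n\vartheta$ and $\vartheta+\frac12$ both begin with $W_k'$. Hence $d_n\le2\pi\,2^{-n}$ for infinitely many $n$. Therefore (D) holds exactly when $p\log\frac53\le q\log2$, and Theorem A(b) gives the claim.

\end{document}
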